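\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\heading}[1]{\bigskip\noindent\textit{#1}\quad}

\begin{document}
\title{Atoms at the Ionization Threshold:\\ Binding and Fall-off without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hundertmark, Jex and Lange that an atom at critical nuclear charge, whose departing electrons see a repulsive Coulomb tail, has a ground state bounded by $C\exp(-c\sqrt{|x|})$. One weighted energy inequality is applied twice, with no cutoff function, partition of unity or comparison principle. The decay rates are explicit, and the proof is the same for fermions and bosons. When several electrons unbind at once, the region of exponential decay in the original statement needs a correction, which we supply and justify.
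\end{abstract}

An electron with positive binding energy is confined because escaping costs energy. If the nuclear charge $Z$ is lowered to a critical value, this cost vanishes and the usual exponential bounds \cite{Agm} become empty. A second mechanism may remain. When the ion left behind is negatively charged, the departing electron has to tunnel through a Coulomb barrier of infinite width.

Hundertmark, Jex and Lange \cite{HJL} turned this picture into a theorem. Let $E_k$ be the ground state energy of $k$ electrons, with $E_0=0$, and let $|x|_1\le\dots\le|x|_N$ be the ordered distances of $N$ electrons from the nucleus. Their hypothesis is that, for some $1\le K\le N-1$ and $n=N-K$,
\begin{equation}\label{hyp}
E_N=\dots=E_n<E_{n-1},\qquad 0<Z<n .
\end{equation}
Their main result \cite[Theorem 6]{HJL} says that, for suitable constants and small $\delta>0$, a ground state falls off at least like
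\begin{equation}\label{orig}
\exp\Big(-\sum_{j>n}C_j\sqrt{|x|_j}\Big)\ \text{ if }|x|_n<\delta|x|_{n+1},
\qquad
\exp\Big(-\sum_{j>n}K_j|x|_j\Big)\ \text{ otherwise.}
\end{equation}

Existence of a ground state at critical charge was proved for two electrons by M.\ and T.\ Hoffmann-Ostenhof and Simon \cite{HOS}, and for $N-2<Z<N-1$ by Gridnev \cite{Gri}. Bellazzini, Frank, Lieb and Seiringer \cite{BFLS} proved it under \eqref{hyp}, using a partition of unity built in $K+1$ stages. The argument for \eqref{orig}, given in \cite{HJLa}, uses radial and conical cutoffs, a weight interpolating between the two rates, and estimates in three regions. The sharp bounds for helium \cite{HJLh} use paraboloidal regions and a comparison principle. For $K=1$ one can also work with the screened Schr\"odinger inequality for the density \cite{AHHM,HOS}. This route, recently developed by Goto \cite{Go1,Go2}, even gives the exact polynomial prefactor for the density of a positive ground state. It needs the ground states of the ion, their decay, the spectral gap above them, and a comparison principle.

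Our proof uses weights that depend on only some of the electrons. The other electrons then contribute at least their ground state energy, wherever they are, so nothing has to be localized. This observation underlies the Schr\"odinger inequalities of the Hoffmann-Ostenhofs and Ahlrichs \cite{HH,HHA}, and we combine it with Agmon's energy identity \cite{Agm}. The elementary screening estimate and the compactness argument are as in \cite{HJL,HJLa}. The simplification comes from the order of the steps. A weight on $K+1$ electrons sees an energy gap and gives exponential decay in $|x|_n$. A weight on one electron sees the Coulomb barrier, except where $|x|_n$ is large, and that set is controlled by the first step.

One qualification is needed. For $K=1$ we prove \eqref{orig} as printed. For $K\ge2$ we prove its first bound as printed. We prove its second bound with $K_{n+1}>0$ and the other $K_j$ equal to zero on the printed region, and with all $K_j>0$ on the region $|x|_n\ge\delta|x|_N$. We do not prove it with all $K_j>0$ on the printed region. That version, which \cite{HJL} asserts for any statistics, fails for \emph{every} positive ground state with $K\ge2$; see Theorem \ref{thm:region}.

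We also recover the one-particle and helium upper bounds \cite[Theorems 1 and 4]{HJL}. The lower bounds and the dimension-dependent criteria of \cite{HJL} are separate results, which we do not revisit.

\heading{One-particle model}
Let $H=-\frac1{2m}\Delta-V+U$ on $\R^d$, where $|V|$ and $|U|$ are infinitesimally form bounded with respect to $-\Delta$, and let $H\psi=E\psi$. Let $f$ be real, bounded and locally Lipschitz, with $\psi\nabla f\in L^2$. Testing the equation with $f^2\psi$ and taking real parts gives, in the sense of quadratic forms,
\begin{equation}\label{id}
\langle f\psi,(H-E)f\psi\rangle=\frac1{2m}\int|\nabla f|^2|\psi|^2 .
\end{equation}

Suppose that $V$ has compact support and that $F$ is real and locally Lipschitz, with
\begin{equation}\label{eik}
\frac{|\nabla F|^2}{2m}<U-E\qquad\text{for }|x|\ge R .
\end{equation}
For $L>0$ the function $f=e^{\min(F,L)}$ satisfies $|\nabla f|\le f|\nabla F|$, so it is admissible by \eqref{eik}. Dropping the kinetic energy in \eqref{id} gives $\int f^2Q|\psi|^2\le0$, where $Q=U-V-E-|\nabla F|^2/2m$. By monotone convergence as $L\to\infty$,
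\[
\int e^{2F}Q_+|\psi|^2\le\int e^{2F}Q_-|\psi|^2 .
\]
The right side is finite because $Q_-$ has compact support. This proves the following.

\begin{theorem}
If $V$ has compact support and \eqref{eik} holds, then $\big(U-E-\frac{|\nabla F|^2}{2m}\big)^{1/2}e^F\psi$ is square integrable on $\{|x|\ge R\}$.
\end{theorem}

This is \cite[Theorem 1]{HJL}, under the conventions made explicit in \cite{HJLo}: $V$ has compact support and the threshold is zero. The feature that carries over to atoms is that the set where $Q$ is negative need not be compact. It is enough to control $e^F\psi$ on it.

\heading{Atoms}
We consider
\[
H_N=\sum_{j=1}^N\Big(-\frac12\Delta_j-\frac Z{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\]
on $L^2(\R^3;\mathbb C^q)^{\otimes N}$, or on its symmetric or antisymmetric subspace. All energies $E_k=\inf\sigma(H_k)$ refer to the same statistics. From now on $\psi$ is a normalized solution of $H_N\psi=E_N\psi$. Identity \eqref{id} holds for it with $m=1$.

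Besides Hardy's inequality $-\Delta_j\ge1/(4|x_j|^2)$, we use two standard facts.
\begin{itemize}
\item[(a)] The HVZ theorem: $\sigma_{\rm ess}(H_k)=[E_{k-1},\infty)$ \cite{RS}. Hence $E_k\le E_{k-1}$, and $H_k$ has a ground state if the inequality is strict.
\item[(b)] The subsolution estimate: $|\psi(x)|\le C\|\psi\|_{L^2(B(x,1))}$, with $C$ independent of $x$ \cite{AS}, \cite[Section C.1]{Sim}. Hence $e^F\psi\in L^2$ implies $e^F\psi\in L^\infty$ whenever $F$ has uniformly bounded oscillation on unit balls.
\end{itemize}

Fix a nonempty set $S\subset\{1,\dots,N\}$ and write
\[
H_N=H_{N-|S|}-\frac12\sum_{j\in S}\Delta_j+I_S .
\]
Here $H_{N-|S|}$ acts on the electrons outside $S$, and $I_S$ is the sum of all Coulomb terms involving an electron in $S$. Let $F$ be a real Lipschitz function of $(x_j)_{j\in S}$ alone, and put
\[
Q=E_{N-|S|}-E_N+I_S-\tfrac12|\nabla F|^2 .
\]
Then, for every bounded measurable function $w\ge0$,
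\begin{equation}\label{key}
\int w\,e^{2F}|\psi|^2\le M\int_{\{Q<w\}}e^{2F}|\psi|^2,
\qquad M=\|w\|_\infty+2NZ^2+\tfrac12\|\nabla F\|_\infty^2 .
\end{equation}

\begin{proof}[Proof of \eqref{key}]
Let $f=e^{\min(F,L)}$. Multiplication by $f$ preserves the symmetry of $\psi$ in the electrons outside $S$, so $\langle f\psi,H_{N-|S|}f\psi\rangle\ge E_{N-|S|}\|f\psi\|^2$. Thus \eqref{id} and Hardy's inequality give
\[
\int f^2\widetilde Q\,|\psi|^2\le0,\qquad \widetilde Q=Q+\sum_{j\in S}\frac1{8|x_j|^2}.
\]
Since $\frac1{8r^2}-\frac Zr\ge-2Z^2$ and $E_{N-|S|}\ge E_N$, we have $w-\widetilde Q\le M$ everywhere. Also $w-\widetilde Q\le0$ where $Q\ge w$. Therefore
\[
\int wf^2|\psi|^2\le\int(w-\widetilde Q)f^2|\psi|^2\le M\int_{\{Q<w\}}f^2|\psi|^2 .
\]
Let $L\to\infty$ and use monotone convergence.
\end{proof}

We call a charge \emph{critical} if $E_N=E_{N-1}$ at that charge and it is a limit of charges at which $E_N<E_{N-1}$.

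\heading{Helium}
For two electrons with spin, the critical charge satisfies $Z_c<1$ \cite{Bet}, and $E_1=-Z_c^2/2$. So \eqref{hyp} holds with $n=K=1$. The two weights used in the next section are then multiples of $\min(|x_1|,|x_2|)$ and of $\sqrt{1+|x_j|}$. Adding logarithms to them gives the following bound, which is the case $N=2$ of Theorem \ref{thm:sharp} in the supplementary material.

\begin{theorem}\label{thm:he}
There are $C,P>0$ such that the ground state of $H_2$ at $Z=Z_c$ satisfies, on all of $\R^6$,
\[
|\psi(x)|\le C(1+|x|_2)^P\exp\Big(-\sqrt{2|E_1|}\;|x|_1-\sqrt{8(1-Z_c)}\,\sqrt{|x|_2}\Big).
\]
\end{theorem}

This contains both alternatives of \cite[Theorem 4]{HJL}, where the corrections in the exponent are powers instead of a logarithm. The constant $\sqrt{8(U-1)}$ appearing there, with $U=1/Z_c$, is our $\sqrt{8(1-Z_c)}$ when lengths are measured in units of $1/Z_c$.

\heading{General atom}
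Assume \eqref{hyp}, put
\[
\kappa=\sqrt{2(E_{n-1}-E_N)},\qquad a=\sqrt{8(n-Z)},
\]
and fix $0<b<\kappa$ and $0<c<c'<a$.

\medskip\noindent\emph{Step 1: the gap.}
Let $|S|=K+1$ and $r_-=\min_{j\in S}|x_j|$. Take $F=br_-$ and the constant $w=(\kappa^2-b^2)/4$. Dropping the repulsion in $I_S$ gives
\[
Q\ge2w-\frac{NZ}{r_-}.
\]
On $\{Q<w\}$ we therefore have $F\le bNZ/w$, and \eqref{key} gives $\|e^{br_-}\psi\|\le C$. At each point, $r_-=|x|_n$ when $S$ consists of the $K+1$ outermost electrons. Summing over all $S$, we obtain
\begin{equation}\label{one}
\|e^{b|x|_n}\psi\|\le C .
\end{equation}

\medskip\noindent\emph{Step 2: the barrier.}
Choose $\theta\in(0,1)$ so small that
\[
\gamma=\frac n{1+\theta}-Z-\frac{c'^2}8>0 .
\]
Let $S=\{j\}$ and $r=|x_j|$. Take $F=c'\sqrt{1+r}$ and $w=\gamma/(1+r)$. If $|x|_n<\theta r$, then the $n$ innermost electrons are different from $j$ and lie within distance $(1+\theta)r$ of $x_j$. Hence
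\[
Q\ge\frac n{(1+\theta)r}-\frac Zr-\frac{c'^2}{8r}=\frac\gamma r\ge w .
\]
On $\{Q<w\}$ we therefore have $F\le c'\sqrt{1+|x|_n/\theta}\le b|x|_n+C$, so the right side of \eqref{key} is bounded by \eqref{one}. Since $e^{2c\sqrt r}\le Cwe^{2F}$, summing over $j$ gives
\begin{equation}\label{two}
\big\|e^{c\sqrt{|x|_N}}\psi\big\|\le C .
\end{equation}

\medskip\noindent\emph{Existence.}
Let $Z$ be critical, and choose charges $Z_k\to Z$ at which $E_N<E_{N-1}$. By (a) they have normalized ground states $\psi_k$. Steps 1 and 2 used \eqref{hyp} only through the inequalities $\kappa>b$ and $\gamma>0$. The energies are concave, hence continuous, in the charge. So for large $k$ both inequalities hold at $Z_k$ with a uniform margin, and \eqref{two} holds for $\psi_k$ with a constant independent of $k$.

The $\psi_k$ are also bounded in $H^1$, since the Coulomb potential is infinitesimally form bounded. By Rellich's theorem and \eqref{two}, a subsequence converges in $L^2$ and weakly in $H^1$. The limit is normalized, has the required symmetry, and solves $H_N\psi=E_N\psi$ weakly at charge $Z$.

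\medskip
Together with (b), this proves the main theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{hyp}. If $Z$ is critical, then $H_N$ has a ground state. For all $0<b<\kappa$ and $0<c<a$, every ground state satisfies
\[
e^{b|x|_n}\psi\in L^2\cap L^\infty,\qquad e^{c\sqrt{|x|_N}}\psi\in L^2\cap L^\infty .
\]
In particular, for every $\delta>0$ and $n<l\le N$,
\begin{align*}
|\psi(x)|&\le C\exp\Big(-\frac cK\sum_{j=n+1}^N\sqrt{|x|_j}\Big)&&\text{for all }x,\\
|\psi(x)|&\le C\exp\Big(-\frac{b\delta}K\sum_{j=n+1}^l|x|_j\Big)&&\text{if }|x|_n\ge\delta|x|_l ,
\end{align*}
and both bounds also hold in the weighted $L^2$ sense.
\end{theorem}

The choices $l=n+1$ and $l=N$ give the two forms of \eqref{orig} described in the introduction. They coincide when $K=1$.

\bigskip
To conclude, both the fall-off and the existence of the threshold ground state follow from \eqref{key}, applied first to $K+1$ electrons and then to one. The ions enter only through their energies $E_k$, which is why neither the statistics nor the value of $K$ affects the proof.

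\bigskip
\begin{center}{\Large Supplementary material}\end{center}

Nothing below is needed for Theorem \ref{thm:main}.

\heading{Endpoint constants}
Two more applications of \eqref{key} reach $b=\kappa$ and $c=a$ simultaneously. We assume \eqref{hyp} and use \eqref{one} with $b=\kappa/2$.

First let $S=\{j\}$ and $r=|x_j|$. Put $\lambda=a/b$ and $p=2(n\lambda+2)/a$, and take
\[
F=a\sqrt{1+r}-p\ln(1+r),\qquad w=(1+r)^{-2}.
\]
As $r\to\infty$,
\[
\tfrac12|\nabla F|^2=\frac{n-Z}r-\frac{n\lambda+2}{r^{3/2}}+O(r^{-2}).
\]
If $|x|_n\le\lambda\sqrt r<r$, then as in Step 2,
\[
I_S\ge\frac n{r+\lambda\sqrt r}-\frac Zr\ge\frac{n-Z}r-\frac{n\lambda}{r^{3/2}} .
\]
In that case $Q\ge2r^{-3/2}-O(r^{-2})\ge w$ for large $r$. So on $\{Q<w\}$ either $r$ is bounded or $a\sqrt r<b|x|_n$, and in both cases $F\le b|x|_n+C$. Now \eqref{key} and \eqref{one} give
\begin{equation}\label{three}
e^{G(|x_j|)}\psi\in L^2,\qquad G(r)=a\sqrt{1+r}-(p+1)\ln(1+r).
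\end{equation}

Next let $|S|=K+1\ge2$, and let $r_-$ and $r_+$ be the minimum and maximum of $|x_j|$ over $j\in S$. Put $p'=(NZ+a^2/8+2)/\kappa$, and take
\[
F=\kappa r_--p'\ln(1+r_-)+G(r_+),\qquad w=(1+r_-)^{-2}.
\]
Almost everywhere $r_-$ and $r_+$ belong to different electrons, so their gradients are orthogonal unit vectors. For large $r_-$ we have $0\le G'(r_+)\le a/(2\sqrt{r_-})$, and thus
\[
Q\ge\frac{\kappa^2}2-\frac{NZ}{r_-}-\frac12\Big(\kappa-\frac{p'}{1+r_-}\Big)^2-\frac{a^2}{8r_-}
=\frac2{r_-}+O(r_-^{-2})\ge w .
\]
Hence $r_-$ is bounded on $\{Q<w\}$, and there $e^{2F}\le C\sum_je^{2G(|x_j|)}$. By \eqref{key} and \eqref{three}, the function $(1+r_-)^{-1}e^F\psi$ is in $L^2$. By (b) it is bounded. At each point we choose $S$ to be the $K+1$ outermost electrons and obtain the following, with $P=p+p'+2$.

\begin{theorem}\label{thm:sharp}
Under \eqref{hyp}, every ground state satisfies
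\[
|\psi(x)|\le C(1+|x|_N)^P\exp\Big(-\kappa|x|_n-a\sqrt{|x|_N}\Big)\qquad\text{for all }x\in\R^{3N}.
\]
\end{theorem}

\heading{The region of exponential fall-off when $K\ge2$}
For $K\ge2$, the region $|x|_n\ge\delta|x|_{n+1}$ contains configurations in which $n+1$ electrons stay fixed and the others leave at no cost in energy. The argument in \cite{HJLa} misses them. It uses that a cutoff to $\{|x|_{n+1}\ge R\}$ has compactly supported gradient, which is true only for $K=1$.

Consider spinless particles without symmetry restriction, for which any ground state is a multiple of a positive function \cite[Section XIII.12]{RS}. Assume \eqref{hyp} with $K\ge2$, and let $\psi>0$ be a ground state. It is bounded and locally Lipschitz \cite{Kat}. It also satisfies Harnack's inequality $\psi(x)\le C_\rho\psi(y)$ for $|x-y|\le\rho$, with $C_\rho$ independent of $x$ and $y$ \cite{AS}, \cite[Section C.1]{Sim}. Fix $u\in\R^{3(n+1)}$ and a unit vector $\omega\in(\R^3)^{K-1}$ whose $K-1$ components are nonzero and distinct.

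Let $\varepsilon>0$. Since $E_{n+1}=E_N$, there are real normalized functions $\phi\in C_c^\infty(\R^{3(n+1)})$ and $\chi\in C_c^\infty(\R^{3(K-1)})$ with
\[
\langle\phi,H_{n+1}\phi\rangle\le E_N+\varepsilon,\qquad \tfrac12\|\nabla\chi\|^2\le\varepsilon .
\]
Put $\Phi_t(x',y)=\phi(x')\chi(y-t\omega)$. On its support, all Coulomb terms involving $y$ are $O(1/t)$. So for large $t$, identity \eqref{id} with $f=\Phi_t/\psi$ gives
\[
\int|\nabla\Phi_t-\Phi_t\nabla\ln\psi|^2=2\langle\Phi_t,(H_N-E_N)\Phi_t\rangle\le6\varepsilon .
\]
Let $h(t)=\int\Phi_t^2\ln\psi$. Integration by parts, the identity $\int\Phi_t\nabla_y\Phi_t=0$ and the Cauchy--Schwarz inequality give, for large $t$,
\[
|h'(t)|=\Big|\int\Phi_t\;\omega\cdot\big(\Phi_t\nabla_y\ln\psi-\nabla_y\Phi_t\big)\Big|\le\sqrt{6\varepsilon}.
\]
The support of $\Phi_t$ stays within a fixed distance of $(u,t\omega)$. By Harnack's inequality, $h(t)-\ln\psi(u,t\omega)$ is therefore bounded in $t$. Since $\varepsilon$ was arbitrary, we have proved the following.

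\begin{theorem}\label{thm:region}
Assume \eqref{hyp} with $K\ge2$, for spinless particles without symmetry restriction. Then every positive ground state satisfies, for $u$ and $\omega$ as above,
\[
\lim_{t\to\infty}\frac{\ln\psi(u,t\omega)}t=0 .
\]
\end{theorem}

Given $\delta<1$, choose $u$ with $|u|_n>\delta|u|_{n+1}$. For large $t$, a ball of fixed small radius around $(u,t\omega)$ lies in the second region of \eqref{orig}. On this ball, $|x|_j$ grows linearly in $t$ for every $j\ge n+2$. Hence the second bound in \eqref{orig} fails as soon as $K_j>0$ for one such $j$. By Harnack's inequality it also fails in the $L^2$ sense.

For these particles, the version of \eqref{orig} with $K\ge2$ and all $K_j>0$ can thus hold only vacuously. For fermions we neither prove nor refute that version. We know of no atom for which $K\ge2$ occurs at a critical charge.

\begin{thebibliography}{99}\small
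\bibitem{Agm} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press (1982).
\bibitem{HJL} D. Hundertmark, M. Jex and M. Lange, \emph{Quantum systems at the brink: Properties of atomic bound states at the ionization threshold}, arXiv:2012.12748.
\bibitem{HOS} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and B. Simon, \emph{A multiparticle Coulomb system with bound state at threshold}, J. Phys. A \textbf{16}, 1125 (1983).
\bibitem{Gri} D. K. Gridnev, \emph{Bound states at threshold resulting from Coulomb repulsion}, arXiv:1112.1234.
\bibitem{BFLS} J. Bellazzini, R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Existence of ground states for negative ions at the binding threshold}, arXiv:1301.5370.
\bibitem{HJLa} D. Hundertmark, M. Jex and M. Lange, \emph{Quantum systems at the brink. Existence and decay rates of bound states at thresholds; Atoms}, arXiv:1908.05016.
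\bibitem{HJLh} D. Hundertmark, M. Jex and M. Lange, \emph{Quantum systems at the brink: Helium-type systems}, arXiv:1908.04883.
\bibitem{AHHM} R. Ahlrichs, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof and J. D. Morgan III, \emph{Bounds on the decay of electron densities with screening}, Phys. Rev. A \textbf{23}, 2106 (1981).
\bibitem{Go1} Y. Goto, \emph{Asymptotics of ground states for helium-like and bosonic atoms in a two-cluster region}, arXiv:2609.08257.
\bibitem{Go2} Y. Goto, \emph{Exponential lower bounds for the spherically averaged density of atoms}, arXiv:2611.17969.
\bibitem{HH} M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A \textbf{16}, 1782 (1977).
\bibitem{HHA} T. Hoffmann-Ostenhof, M. Hoffmann-Ostenhof and R. Ahlrichs, Phys. Rev. A \textbf{18}, 328 (1978).
\bibitem{HJLo} D. Hundertmark, M. Jex and M. Lange, \emph{Quantum systems at the brink}, arXiv:2210.16356.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press (1978).
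\bibitem{AS} M. Aizenman and B. Simon, \emph{Brownian motion and Harnack inequality for Schr\"odinger operators}, Comm. Pure Appl. Math. \textbf{35}, 209 (1982).
\bibitem{Sim} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. \textbf{7}, 447 (1982).
\bibitem{Bet} H. Bethe, Z. Phys. \textbf{57}, 815 (1929).
\bibitem{Kat} T. Kato, \emph{On the eigenfunctions of many-particle systems in quantum mechanics}, Comm. Pure Appl. Math. \textbf{10}, 151 (1957).
\end{thebibliography}
\end{document}
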